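\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newtheorem{dummy}{anything}[section]
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Proposition}[dummy]{Proposition}
\newtheorem{Problem}[dummy]{Problem}
\newtheorem{ccote}[dummy]{}
\newcommand{\preu}{\noindent{\sc Proof: \ }}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbc}{{\mathbb C}}
\newcommand{\bbq}{{\mathbb Q}}
\newcommand{\bbf}{{\mathbb F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\bN}{\bar{\mathcal N}}
\newcommand{\calz}{{\mathcal Z}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{The classification of polygon spaces\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Hausmann and Rodriguez proved that the space of $m$-gons in $\bbr^d$ with prescribed side lengths depends only on the stratum of the length vector in a certain hyperplane arrangement. We prove the converse for all $m\geq5$, all $d\geq 2$ and all strata: the diffeomorphism type determines the stratum up to reordering. We also classify these spaces up to homeomorphism. In particular, the homeomorphism type determines the chamber whenever $m\geq d+2$, which answers a question of Sch\"utz. For $d=2$, the cohomology ring determines the stratum, so that Walker's conjecture holds without genericity. For $d\geq4$, the homotopy type does not suffice.
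\end{abstract}

\section{Introduction}\label{intro}

Let $m\geq 5$ and $d\geq2$, and let $a=(a_1,\dots,a_m)$ be a vector of positive real numbers. The associated {\it polygon space} is
$$\N^m_d(a):=SO(d)\big\backslash\Big\{\rho\in(\bbr^d)^m\Bigm|\sum\rho_i=0,\ |\rho_i|=a_i\Big\}.$$
Dividing by $O(d)$ instead gives a space $\bN^m_d(a)$. These spaces are the fibres of the map by which Hausmann and Rodriguez \cite{HR} decompose the space of clouds of $m$ points in $\bbr^d$. They are singular in general, but they carry a smooth structure \cite[\S\,2]{HR}. Namely, the scalar products $\langle\rho_i,\rho_j\rangle$, together with the $d\times d$ determinants in the case of $\N^m_d(a)$, embed them in a Euclidean space. A map is {\it smooth} if it extends locally to a ${\mathcal C}^\infty$ map of the ambient spaces.

A subset $I$ of $\un m:=\{1,\dots,m\}$ is {\it short}, {\it median} or {\it long} according as $\sum_{i\in I}a_i-\sum_{i\notin I}a_i$ is negative, zero or positive. Two vectors lie in the same {\it stratum} if they have the same short subsets. A vector without median subsets is {\it generic}, and its stratum is a {\it chamber}. We write $a\sim b$ if $a$ and $b$ lie in the same stratum after a permutation of the coordinates.

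By \cite[Theorem A and Remark 3.3]{HR}, vectors with $a\sim b$ have diffeomorphic polygon spaces. The following was known about the converse.
\begin{enumerate}
\item For generic vectors, the ${\rm mod}\,2$ cohomology ring of $\N^m_3(a)$, or of $\bN^m_2(a)$, determines $a$ up to $\sim$. This is \cite[Proposition B]{HR} for $m\leq7$. Farber, Hausmann and Sch\"utz proved it for all $m\geq 5$ \cite[Theorems 2 and 3]{FHS}.
\item For generic vectors, so does the integral cohomology ring of $\N^m_2(a)$. This is Walker's conjecture, whose proof was completed by Sch\"utz \cite{S1}. Non-generic vectors are treated in \cite[Theorems 1 and 4]{FHS}, provided that the action of the reflection on cohomology is also given, or that $a$ is {\it normal} (the long triples have a common element).
\item For $d\geq4$, Sch\"utz \cite{S3,S4} showed by intersection homology that the homeomorphism type of $\N^m_d(a)$ distinguishes the chambers which are {\it $d$-regular} (the long subsets with $d-1$ elements have a common element). He asks in \cite[\S\,1]{S4} whether this hypothesis is needed when $m\geq d+2$.
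\end{enumerate}
We know of no earlier result of this kind for non-generic vectors when $d\geq3$. Our first theorem is the converse in full.

\medskip\noindent{\bf Theorem A }{\sl\ Let $m\geq5$ and $d\geq2$. The spaces $\N^m_d(a)$ and $\N^m_d(b)$ are diffeomorphic if and only if $a\sim b$. The same holds for the spaces $\bN^m_d$.}\medskip

This fails for $m=4$, since $\N^4_3(1,1,1,2)$ and $\N^4_3(1,2,2,2)$ are both $2$-spheres.

In the topological classification, one family of walls becomes invisible. Call $a$ {\it reduced} if no pair $\{i,j\}$ is median. To every $a$ is associated a reduced vector $a^\flat$, for which the median pairs of $a$ have become long, their complements short, and nothing else has changed (see \ref{reduction}).

\medskip\noindent{\bf Theorem B }{\sl\ Let $m\geq 5$. Let $X$ stand for $\N^m_d$ with $3\leq d\leq m-2$, or for $\bN^m_d$ with $2\leq d\leq m-3$. Then $X(a)$ and $X(b)$ are homeomorphic if and only if $a^\flat\sim b^\flat$.}\medskip

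Generic vectors are reduced, so $d$-regularity is not needed. The upper bounds on $d$ are sharp: for larger $d$, the spaces are spheres or discs, by a convexity argument of Schoenberg (see \ref{large}). There remains the space $\N^m_2(a)$, for which cohomology is enough.

\medskip\noindent{\bf Theorem C }{\sl\ Let $m\geq5$. The integral cohomology rings of $\N^m_2(a)$ and $\N^m_2(b)$ are isomorphic as graded rings if and only if $a\sim b$.}\medskip

Together, these statements classify all $m$-gon spaces with $m\geq5$, up to homeomorphism and up to diffeomorphism. Sch\"utz observed that cohomology cannot suffice for $d\geq4$ \cite{S2,S3}. Neither can the homotopy type.

\medskip\noindent{\bf Proposition D }{\sl\ Let $d\geq4$ and $m\geq d+2$. There are reduced vectors $a\not\sim b$ such that $\N^m_d(a)$ and $\N^m_d(b)$ are homotopy equivalent. If $m\leq 2d-2$, both can be chosen generic.}\medskip

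The passage from large $d$ to $d=2$ rests on a simple observation: by taking the set of non-manifold points repeatedly, one extracts $\bN^m_2(a)$ from $\N^m_d(a)$. Combined with \cite{FHS}, this already settles the generic case of Theorem B. Most of the work concerns the singular spaces $\N^m_2(a)$, $\bN^m_2(a)$ and $\N^m_3(a)$.

Sections \ref{Sshort} and \ref{Slocal} contain the combinatorial and geometric preliminaries. Theorem C is proved in Section \ref{PthC}. Section \ref{Slow} treats $\bN^m_2$ and $\N^m_3$, and Theorems A and B are deduced in Section \ref{PthAB}. Section \ref{Shomot} contains the proof of Proposition D and two open problems. Statements of \cite{HR,FHS,S1} are numbered as in the arXiv versions.

\section{Short subsets and face rings}\label{Sshort}

A {\it complex} on $\un n$ is a family $\Gamma$ of subsets of $\un n$, possibly void, which is closed under taking subsets. It is {\it shifted} if a member of $\Gamma$ stays in $\Gamma$ when one of its elements is replaced by a smaller one not already in it. Given a field, the {\it exterior face ring} $\Lambda[\Gamma]$ is the quotient of the exterior algebra on $x_1,\dots,x_n$ by the ideal $I_\Gamma$ spanned by the monomials $x_J=\prod_{j\in J}x_j$ with $J\notin\Gamma$.

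The next lemma combines a special case of Gubeladze's theorem \cite{Gu} with \cite[Lemma 3]{FHS}. We include a short proof.

\begin{Lemma}\label{shifted}
Let $\Gamma$ and $\Gamma'$ be shifted complexes on $\un n$. If $\Lambda[\Gamma]$ and $\Lambda[\Gamma']$ are isomorphic as graded algebras, then $\Gamma=\Gamma'$.
\end{Lemma}

\preu The isomorphism lifts to $g\in GL_n$ with $gI_\Gamma=I_{\Gamma'}$. Both ideals are stable under the triangular group generated by the diagonal matrices and the substitutions $x_i\mapsto x_i+cx_j$, $j>i$. By the Bruhat decomposition, $g$ can therefore be replaced by a permutation $\sigma$, and $\sigma\Gamma=\Gamma'$.

The number of members of $\Gamma$ containing $j$ is a non-increasing function of $j$. If it takes the same value at $i$ and $j$, the transposition $(i\,j)$ preserves $\Gamma$. The corresponding function for $\Gamma'$ is a non-increasing rearrangement of that for $\Gamma$, so the two coincide. Hence $\sigma$ is a product of such transpositions.\cqfd

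Call $a$ {\it ordered} if $a_1\leq\dots\leq a_m$. The short subsets then form a shifted complex, so two ordered vectors with $a\sim b$ lie in the same stratum. For $a$ ordered, set
\begin{align*}
\Delta&:=\{J\subset\un{m-1}\mid J\cup\{m\}\text{ is short}\},\\
\bD&:=\{J\subset\un{m-1}\mid J\cup\{m\}\text{ is not long}\}.
\end{align*}
These are shifted complexes, and together they determine the stratum. For small $\varepsilon>0$, the vector $a^+:=(a_1,\dots,a_{m-1},a_m+\varepsilon)$ is ordered and generic, and has the same complex $\Delta$ as $a$.

\begin{ccote}\label{reduction} Median pairs.\ \rm
Let $\{i,j\}$ be median. Every median subset other than $\{i,j\}$ and its complement contains exactly one of $i$ and $j$. Hence adding a small $t>0$ to $a_i$ and to $a_j$ makes $\{i,j\}$ long and its complement short, and affects no other subset. As $m\geq5$, the complement is not a pair. Doing this for all the median pairs, with the same $t$, defines $a^\flat$. If $a$ is ordered, so is $a^\flat$, because equal coordinates stay equal.
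\end{ccote}

\begin{Lemma}\label{count}
If $a^\flat\sim b^\flat$, and if $a$ and $b$ have the same number of median pairs, then $a\sim b$.
\end{Lemma}

\preu Take $a$ and $b$ ordered, so that $a^\flat$ and $b^\flat$ lie in the same stratum. Then $a$ and $b$ have the same non-short pairs, and they agree on all subsets other than pairs and their complements. Any two non-short pairs meet. So either all of them contain $m$, or they are the three pairs in $\{m-2,m-1,m\}$. In both cases they can be listed so that their total lengths are non-decreasing for every ordered vector. The median pairs come first in this list.\cqfd

\section{The local structure of polygon spaces}\label{Slocal}

We now drop the superscript $m$. If a singleton is long, the polygon spaces are empty, and if a singleton is median, they consist of one point. Each case is a single class for $\sim$. Otherwise $a$ is called {\it proper}, and the polygon spaces have positive dimension. It is thus enough to consider proper vectors.

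\begin{ccote}\label{rank} The rank.\ \rm
The {\it rank} of a polygon is the dimension of the span of its edges. For $k<d$, the polygons of rank $\leq k$ form a copy of $\bN_k(a)$ in $\N_d(a)$ and in $\bN_d(a)$. Those of rank $1$ are {\it collinear}. They correspond to the partitions of $\un m$ into two median subsets.

Before dividing by the group, the non-collinear polygons form a manifold \cite[Lemma 3.1]{HR}. By the slice theorem, a point of rank $k\geq2$ in $\N_d(a)$ has a neighbourhood homeomorphic to
\begin{equation}\label{slice}
\bbr^{D(k)}\times(\bbr^{d-k})^{m-1-k}\big/SO(d-k),\qquad D(k)=k(m-1)-m-\tbinom k2
\end{equation}
(compare \cite[\S\,3]{S3}). For $\bN_d(a)$, one divides by $O(d-k)$. Note that $D(2)=m-3$ and that $D(k)$ is strictly increasing for $k\leq m-1$.
\end{ccote}

\begin{ccote}\label{chains} Chains.\ \rm
Write $\rho_i=a_iu_i$ and fix the unit vector $u_m$. Then $\N_d(a)$ and $\bN_d(a)$ are the quotients, by $SO(d-1)$ and by $O(d-1)$, of
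$$C_d(a):=\Big\{(u_1,\dots,u_{m-1})\in(S^{d-1})^{m-1}\Bigm|\sum_{i=1}^ma_iu_i=0\Big\}.$$
Consider the manifold of those $u$ for which $\sum_{i<m}a_iu_i=-g(u)\,u_m$ with $g(u)>0$. By \cite[Theorem 3.2]{Ha}, $g$ is a Morse function whose critical points are the collinear configurations. Its level sets are the spaces $C_d(a_1,\dots,a_{m-1},t)$. Let $I\ni m$ be median, with $p$ elements, and let $q=m-p$. Near the corresponding critical point, there are $O(d-1)$-equivariant coordinates in which
\begin{equation}\label{morse}
g=a_m+|\xi|^2-|\eta|^2,\qquad(\xi,\eta)\in(\bbr^{d-1})^{p-1}\times(\bbr^{d-1})^{q-1}.
\end{equation}
If $a$ is proper, \eqref{slice} and \eqref{morse} show that a polygon of rank $k$ is a limit of polygons of rank $l$ whenever $k\leq l\leq\min(d,m-1)$.
\end{ccote}

\begin{Lemma}\label{sing}
Let $a$ be proper.
\begin{enumerate}
\item If $4\leq d\leq m-2$, the set of non-manifold points of $\N_d(a)$ is $\bN_{d-2}(a)$.
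\item If $3\leq d\leq m-3$, the set of non-manifold points of $\bN_d(a)$ is $\bN_{d-1}(a)$.
\end{enumerate}
\end{Lemma}

\preu In the first case, the group in \eqref{slice} is trivial for $k\geq d-1$. For $k=d-2$, the second factor is the cone over $\bbc P^{m-d}$, with $m-d\geq2$, so the local homology is not that of a manifold. The non-manifold points form a closed set, which therefore contains the points of smaller rank too. The second case is the same, with the cone over $\bbr P^{m-d-1}$ for $k=d-1$.\cqfd

\begin{Lemma}\label{flat}
The space $\bN_d(a)$ is homeomorphic to $\bN_d(a^\flat)$. If $d\geq3$, the space $\N_d(a)$ is homeomorphic to $\N_d(a^\flat)$.
\end{Lemma}

\preu It is enough to treat one median pair $\{i,j\}$. Let $a'$ be obtained by adding $t$ to $a_i$ and $a_j$. Let $\rho'$ be a polygon of type $a'$, and let $v=\rho'_i+\rho'_j$. Since $-v$ is the sum of the other edges, one has
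$$|a_i-a_j|\leq|v|\leq a_i+a_j.$$
Keep the other edges, and replace the triangle $(\rho'_i,\rho'_j,v)$ by the triangle with sides $a_i,a_j$ on the base $v$ which lies in the same half-plane. This gives a polygon $\rho$ of type $a$.

If $a_i=a_j$, the operation rescales the non-zero vector $\rho'_i-\rho'_j$, which also makes sense when $v=0$. If $a_i\neq a_j$, the half-plane is undefined only when $|v|=|a_i-a_j|$, and then both triangles are flat. Thus $\rho'\mapsto\rho$ is a continuous $O(d)$-equivariant surjection.

It is injective except where $|v|=a_i+a_j$. There, $\rho$ is collinear and the fibre is the sphere $S^{d-2}$ of half-planes. This sphere is one orbit of the stabiliser of $\rho$ in $O(d)$, and also in $SO(d)$ if $d\geq3$. We obtain a continuous bijection between the compact quotients.\cqfd

\begin{ccote}\label{large} Large dimensions \rm(Schoenberg \cite{Sb}).\
Let $a$ be proper. The Gram matrices of the polygons of type $a$ in $\bbr^{m-1}$ form a compact convex set of dimension $m(m-3)/2$. Its boundary consists of those of rank $\leq m-2$. Hence $\bN_{m-2}(a)$ is a sphere, and $\bN_d(a)$ is a disc for $d\geq m-1$. The space $\N_{m-1}(a)$ is the double of this disc, and $\N_d(a)$ is the disc itself for $d\geq m$.
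\end{ccote}

\section{Proof of Theorem C}\label{PthC}

Let $a$ be ordered and proper, and put $n=m-3$. We have to read $\Delta$ and $\bD$ from the cohomology ring of $\N_2(a)$. By \cite{FS}, the Betti numbers are
$$b_k=\#\{J\in\bD\mid|J|=k\}+\#\{J\in\Delta\mid|J|=n-k\}.$$
If $\{m-2,m-1\}$ is long, then $b_0=2$, and there is only one such stratum. If it is median, then $b_0=1$ and $b_n=2$. In that case $\Delta$ consists of the proper subsets of $\un n$. The complex $\bD$ contains in addition $\un n$ and the first zero, one or two of the singletons $\{m-2\},\{m-1\}$. These three strata have different $b_1$. From now on we assume that $\{m-2,m-1\}$ is short, which is the case $b_0=b_n=1$.

\begin{ccote}\label{known} The cohomology ring.\ \rm
Let $H=H^*(\N_2(a);\bbq)$. Write $H=B_+\oplus B_-$, where the reflection acts on the degree $k$ part of $B_\pm$ by $\pm(-1)^k$. We use the following results.

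The subalgebra $B_+$ is $\Lambda[\bD]$, with generators $x_j$ of degree $1$ \cite[Theorem 6]{FHS}. It vanishes in degree $n$.

The radical of the cup product pairing with values in degree $n$ is spanned by the $x_J$ with $J\in\bD-\Delta$. The quotient by this radical is the cohomology ring of $\N_2(a^+)$, compatibly with the $x_j$ and with the reflection. This holds over the integers \cite[Theorem 7 and its proof]{FHS}. By Sch\"utz's theorem for generic vectors \cite[Theorem 1.2]{S1}, {\it the integral cohomology ring therefore determines $\Delta$}.

Finally, $B_-$ maps isomorphically onto its analogue for $a^+$. By \cite[Proposition 3.6]{S1}, it has a basis of classes $y_J$, $J\in\Delta$, of degree $n-|J|$, with
\begin{equation}\label{module}
x_jy_J=\pm y_{J-\{j\}}\ \text{ if }j\in J,\qquad x_jy_J=0\ \text{ if }j\notin J.
\end{equation}
\end{ccote}

It remains to recover $\bD$, although the splitting $B_+\oplus B_-$ is not given. Let $H'$ be the subalgebra generated by $H^1$. Let $T$ be the set of long triples in $\un{m-1}$, which is determined by $\Delta$. The space $H^1$ is spanned by the $x_j$ and by the $y_J$ with $\un{m-1}-J\in T$. We distinguish the same cases as \cite[\S\,2]{S1}.

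\begin{ccote} At most one long triple.\ \rm
If $T$ is empty, then $H'=\Lambda[\bD]$ and Lemma \ref{shifted} applies. Suppose that $T$ consists of the single triple $L=\{m-3,m-2,m-1\}$. We argue as in \cite[\S\,3]{S1}. The complex $\bD$ contains $\un{m-4}$, and each of its members has at most one element in $L$. Insert a new vertex $*$ between $m-4$ and $m-3$, and add to $\bD$ all the subsets of $\un{m-4}\cup\{*\}$. The resulting complex is shifted. By \eqref{module} its face ring is $H'$, with $y_{\un{m-4}}$ as the new generator. Lemma \ref{shifted} applies again.
\end{ccote}

\begin{ccote}\label{links} At least two long triples.\ \rm
If $\{m-4,m-3,m-2\}\in T$, all the triples among the last five indices are long. Then no subset is median and $\bD=\Delta$. Otherwise, let $Z$ be the intersection of the members of $T$. There are two possibilities.
\begin{itemize}
\item[$(\alpha)$] $\{m-4,m-3,m-1\}\in T$ and $Z=\{m-1\}$.
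\item[$(\beta)$] $T$ consists of the triples $\{k,m-2,m-1\}$ with $k\in P=\{i,\dots,m-3\}$, for some $i\leq m-4$, and $Z=\{m-2,m-1\}$.
\end{itemize}
We claim that the subspace
$$\calz:=\{x\in H^1\mid x\cdot(H^1)^{n-1}=0\},$$
which is one of the annihilators used in \cite[\S\,3]{S1}, is spanned by the $x_z$ with $z\in Z$. Such an $x_z$ kills every $y_J$ of degree $1$. It thus lies in $\calz$, because $B_+^n=0$. Conversely, let $x\in H^1$, and let $J$ be the complement in $\un{m-1}$ of a member of $T$. If $x$ involves $y_J$, then $xx_J\neq0$. If $x\in B_+$ involves $x_j$ with $j\notin Z$, choose such a $J$ containing $j$. Then $x\,x_{J-\{j\}}\,y_J\neq0$. This proves the claim.

For $z\in Z$, let $\lk(z)$ be the shifted complex of those $J\subset\un{m-1}-Z$ with $J\cup\{z\}\in\bD$. The number of non-void ones is $\dim\calz$. Let $x\in\calz$ be non-zero. In case $(\alpha)$, one has $H'/\Ann(x)=\Lambda[\lk(m-1)]$. In case $(\beta)$, one has $x_{m-2}x_{m-1}=0$ and $\lk(m-1)\subset\lk(m-2)$. Hence $H'/\Ann(x)$ is $\Lambda[\lk(m-2)]$ if $x$ involves $x_{m-2}$, and $\Lambda[\lk(m-1)]$ otherwise. By Lemma \ref{shifted}, the ring determines the members of $\bD$ which meet $Z$.

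In case $(\alpha)$, a median subset containing $m$ contains at most one of $m-4,m-3,m-2$. Its complement contains two of them, and so does not contain $m-1$. Thus every member of $\bD-\Delta$ meets $Z$, and this case is finished.
\end{ccote}

\begin{ccote} End of case $(\beta)$.\ \rm
Suppose that $J\in\bD-\Delta$ misses $Z$. The complement of $J\cup\{m\}$ is median and contains $Z$, so $J\supset P$. It remains to recover the shifted complex
$$\Gamma:=\{J\subset\un{i-1}\mid J\cup P\in\bD\}.$$
We work in the algebra $Q:=H'/\calz H'$. For $S\subset\un n$ meeting $P$, put $w_S:=y_{\un n-S}$, which has degree $|S|$, and write $w_k$ for $w_{\{k\}}$. Since $B_-B_-\subset B_+$, the algebra $Q$ has a basis consisting of the $w_S$ and of the $x_J$ with $J\subset\un n$, $J\in\bD$. Every $J\subset\un n$ not containing $P$ occurs. By \eqref{module}, the product $x_sw_S$ is $\pm w_{S\cup\{s\}}$ if $s\notin S$, and is zero otherwise.

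Let $j\neq k$ be in $P$, and write $w_jw_k=\sum_{p<q}c_{pq}x_px_q$ in $Q$. Multiplying by $w_j$, whose square is zero, shows that $c_{pq}=0$ unless $j\in\{p,q\}$. The same holds for $k$. Therefore
\begin{equation}\label{ww}
w_jw_k\in\bbq\,x_jx_k.
\end{equation}

Write $Q^1=E\oplus N$, where $E$ is spanned by the $x_s$ with $s<i$, and $N$ by the $x_k$ and $w_k$ with $k\in P$. We claim that $N$ is the span of those $x\in Q^1$ whose annihilator in $Q^1$ has dimension at least $2$. Each of $x_k,w_k$ is killed by both of them. Conversely, by \eqref{ww} and because $|P|\geq2$, one has
$$Q^2=\Lambda^2E\oplus(E\otimes N)\oplus N\!\cdot\!N.$$
Let $xx'=0$ with $x\notin N$. The component in $\Lambda^2E$ shows that $x'\in N$, after subtracting a multiple of $x$. The component in $E\otimes N$ then shows that $x'=0$. This proves the claim, so $N$ is determined by the ring.

Let $r=|P|$. A product of generators of $N$ with a repeated index vanishes. With \eqref{ww}, this shows that $N^{r+1}=0$ and that $N^r$ is spanned by $x_P$ and $w_P$. Hence $\Gamma$ is void if and only if $\dim N^r=1$. For non-zero $y\in N^r$, the algebra $Q/\Ann(y)$ is the exterior algebra on $E$ if $y$ involves $w_P$, and is $\Lambda[\Gamma]$ otherwise. If $\Gamma$ is not void, $\Lambda[\Gamma]$ is thus the one of least dimension among these algebras. Lemma \ref{shifted} recovers $\Gamma$, and Theorem C is proved.\cqfd
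\end{ccote}

\section{The spaces $\bN_2(a)$ and $\N_3(a)$}\label{Slow}

In this section, cohomology has coefficients in $\bbf_2$. We treat two cases together:
$$(X,\bbf,\delta)=(\bN_2,\bbr,1)\quad\text{or}\quad(X,\bbf,\delta)=(\N_3,\bbc,2).$$

\begin{Proposition}\label{low}
Let $a$ and $b$ be proper and reduced. If there is a homeomorphism $h:X(a)\to X(b)$, then $a\sim b$.
\end{Proposition}

Let $X^0\subset X(a)$ be the manifold of non-collinear polygons. Over it, the quotient map $\pi$ from $C:=C_{\delta+1}(a)$ to $X(a)$ restricts to a double covering or a circle bundle $C^0\to X^0$. Let $R\in H^\delta(X^0)$ be its characteristic class. We shall show that, apart from six strata, $h$ preserves $R$, and that $X^0$ and $R$ determine the stratum.

Since $a$ is reduced, one has $p,q\geq3$ in \eqref{morse}. The link in $C$ of a collinear point is $S^{\delta(p-1)-1}\times S^{\delta(q-1)-1}$. It is connected, and it is $2$-connected if $\delta=2$. Hence $R$ is non-zero on the link in $X(a)$, which is therefore not a homology sphere. So the collinear points are exactly the non-manifold points, and $h$ preserves them.

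If there are none, the proposition is \cite[Theorems 2 and 3]{FHS}. We thus assume that $a$ and $b$ are ordered and non-generic. Then $m\geq6$. Moreover $\{m-2,m-1\}$ is short, since no subset would be median if it were long.

\begin{ccote}\label{mobius} A compactification of $X^0$.\ \rm
Call $z\in(\bbf P^1)^m$ {\it stable} if every set of indices at which the $z_i$ coincide is short. Sending a polygon to the directions of its edges identifies $X^0$ with the quotient of the stable configurations by $PGL_2(\bbf)$ \cite{KM1,KM2}. Thus $X^0$ is an open subset of the closed manifold $X^+:=X(a^+)$. Its complement is the disjoint union, over the median subsets $L\subset\un{m-1}$, of the submanifolds
$$P_L:=\{z\mid\text{the }z_i\text{ with }i\in L\text{ coincide}\}.$$
Placing the common point at infinity shows that $P_L\approx\bbf P^{m-|L|-2}$.

The class $R$ extends to $X^+$ as the characteristic class of the corresponding bundle. Let $V_j\in H^\delta(X^+)$ be dual to $\{z_j=z_m\}$. By \cite[Theorems 6.4 and 9.1, Proposition 7.3]{HK}, the ring $H^*(X^+)$ is generated by $R,V_1,\dots,V_{m-1}$, with the relators
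\begin{equation}\label{HKrel}
V_j^2+RV_j,\qquad V_J\ \ (J\notin\Delta),\qquad\sum_{S\subset L,\ S\in\Delta}V_S\,R^{|L-S|-1}\ \ (L\subset\un{m-1}\text{ long}),
\end{equation}
where $V_J=\prod_{j\in J}V_j$. With $z_m=\infty$, the difference $z_i-z_j$ is a meromorphic section of the line bundle with class $R$. Its simple poles lie along $\{z_i=z_m\}$ and $\{z_j=z_m\}$. So $\{z_i=z_j\}$ is dual to $R+V_i+V_j$. For any $l\in L$, the class dual to $P_L$ is then
$$[P_L]=\prod_{j\in L-\{l\}}(R+V_l+V_j).$$
For $j\in\un{m-1}-L$, the class $V_j$ restricts to the generator of $H^*(P_L)$. By the Gysin sequence, the image of $H^*(X^+)$ in $H^*(X^0)$ is therefore
$$A:=H^*(X^+)\big/\big([P_L]\bigm|L\subset\un{m-1}\text{ median}\big).$$
\end{ccote}

Let $A^k$ be the part of $A$ of degree $\delta k$. Call $j$ a {\it vertex} if $\{j\}\in\Delta$; otherwise $V_j=0$. For a triple $L\subset\un{m-1}$, put $r_L:=R+\sum_{j\in L}V_j$. Let $U\subset A^1$ be spanned by the $r_L$ with $L$ not short. We say that a class of $H^*(X^0)$ has a property {\it near} a singular point if it has it on small punctured neighbourhoods of that point.

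\begin{Lemma}\label{ringA}
\begin{enumerate}
\item $A^1$ has a basis consisting of $R$ and the $V_j$, $j$ a vertex. One has $x^2=Rx$ for all $x\in A^1$.
\item $A^2$ is the direct sum of $RA^1$ and of a space with basis the $V_iV_j$, $\{i,j\}\in\Delta$, $i<j$. The kernel of multiplication by $R$ on $A^1$ is $U$.
\item $A/(R)\cong\Lambda[\Delta]$.
\item Near the singular point given by a median subset $J\cup\{m\}$, one has $V_j=R$ for $j\in J$ and $V_j=0$ for $j\notin J$.
\item A non-short triple $L\subset\un{m-1}$ contains all the non-vertices. If $j$ is a vertex, then $V_j\notin U$.
\end{enumerate}
\end{Lemma}

\preu A non-short $L\subset\un{m-1}$ has at least three elements. Since $a$ is ordered, $L-\{l\}\notin\Delta$ for all $l\in L$. For $|L|=3$, it follows that both $[P_L]$ and the last relator in \eqref{HKrel} reduce to $Rr_L$. This gives 1 and 2. It also follows that the last relators in \eqref{HKrel} are multiples of $R$. Modulo $R$, one has $[P_L]=\sum_{l\in L}V_{L-\{l\}}=0$. This gives 3.

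Near the point considered in 4, one has $z_k\neq z_m$ and $z_k\neq z_j$ for $j\in J$ and $k\notin J\cup\{m\}$. Hence $V_k=0$ and $R+V_j+V_k=0$ there.

If $j$ is not a vertex, then $\{j,m\}$ is long, as $a$ is reduced, so it meets $L$. Let $\nu$ be the number of non-vertices. The linear form on $A^1$ with value $3-\nu$ on $R$, and value $1$ on $V_j$ for each vertex $j$, vanishes on $U$. This gives 5.\cqfd

By the Gysin sequence, $H^\delta(X^0)=A^1$ unless $\delta=1$ and the classes $[P_L]$ with $|L|=3$ are linearly dependent. In the latter case, we call $a$ {\it exceptional}.

A class of $H^1(X^0)$ lies in $A^1$ if and only if it vanishes on the meridians of these $P_L$. A small meridian lies near a singular point, where $R\neq0$, and $R$ vanishes on the meridian. With Lemma \ref{ringA}.4, we see that $a$ is exceptional if and only if $H^1(X^0)$ has an image of dimension at least $2$ near some singular point. Therefore $a$ is exceptional if and only if $b$ is.

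The characterisation of $R$ by the identity $x^2=Rx$, and the reduction modulo $R$, come from the generic case \cite{FHS}. For singular spaces the identity alone does not always determine $R$, and we also use the links.

\begin{Lemma}\label{Runique}
If $a$ is not exceptional, then $h^*R=R$.
\end{Lemma}

\preu Let $y=R+h^*R\in A^1$. Both $R$ and $h^*R$ act on $A^1$ as the squaring map, so $yA^1=0$. Near a singular point, $h^*R$ is a non-zero multiple of $R$, so $y$ vanishes there. Write $y=cR+\sum c_jV_j$, the sum being over the vertices. For a vertex $j$,
$$0=yV_j=(c+c_j)RV_j+\sum_{i\neq j,\ \{i,j\}\in\Delta}c_iV_iV_j.$$
By parts 2 and 5 of Lemma \ref{ringA}, one has $c_j=c$ for all vertices $j$, and $c_i=0$ whenever $i$ lies in a pair of $\Delta$. If $y\neq0$, then $y=R+\sum V_j$ and $\Delta$ contains no pair. Let $J\cup\{m\}$ be median. Then $|J|\geq2$ and the proper subsets of $J$ lie in $\Delta$, so $|J|=2$. Near the corresponding point, $y=R+R+R\neq0$, a contradiction.\cqfd

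\begin{ccote} Proof of Proposition \ref{low} for $\bN_2$, non-exceptional case.\ \rm
By Lemma \ref{Runique}, $h$ lifts to an isomorphism of the double coverings over the non-collinear parts. A collinear point has a single preimage in $\N_2(a)$. By compactness, the lift extends to a homeomorphism $\N_2(a)\to\N_2(b)$. Theorem C gives $a\sim b$.\cqfd
\end{ccote}

\begin{ccote} Proof of Proposition \ref{low} for $\bN_2$, exceptional case.\ \rm
By \eqref{HKrel}, a dependence among the $[P_L]$ gives a non-empty family $F$ of non-short triples in $\un{m-1}$ with $\sum_{L\in F}r_L=0$. Then $|F|$ is even. With Lemma \ref{ringA}.5, every element of $\un{m-1}$ lies in an even number of members of $F$.

Suppose that $\{m-5,m-3,m-1\}$ is short. An element $k\leq m-5$ then lies in no non-short triple of $\un{m-1}$ other than $\{k,m-2,m-1\}$. So the members of $F$ lie in $\{m-4,\dots,m-1\}$. The element of this set missed by one member lies in all the others, whose number is odd. This is a contradiction.

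Hence $\{m-5,m-3,m-1\}$ is not short. The disjoint triple $\{m-4,m-2,m\}$ is at least as long. This forces $m=6$ and $a=(\alpha,\alpha,\beta,\beta,\gamma,\gamma)$, with $\alpha\leq\beta\leq\gamma$ and $\gamma\neq\alpha+\beta$. The vector $b$ has the same form.

Let $W\subset H^1(X^0)$ consist of the classes which vanish near every singular point. By Lemma \ref{ringA}.4, these are the classes $cR+\sum c_jV_j$ with $c+c_i+c_j=0$ whenever $\{i,j,6\}$ is median. There are six strata to consider.
\begin{center}\small
\begin{tabular}{c|l|l|c|c}
&stratum&pairs $ij$ with $\{i,j,6\}$ median&singular points&$\dim W$\\\hline
1&$\alpha=\beta=\gamma$&all pairs in $\un5$&10&1\\
2&$\alpha<\beta=\gamma$&$13,14,15,23,24,25$&6&2\\
3&$\alpha=\beta<\gamma<2\alpha$&all pairs in $\un4$&6&2\\
4&$\alpha=\beta$, $\gamma>2\alpha$&all pairs in $\un4$&6&1\\
5&$\alpha<\beta<\gamma<\alpha+\beta$&$13,14,23,24$&4&3\\
6&$\alpha<\beta$, $\gamma>\alpha+\beta$&$13,14,23,24$&4&2\\\hline
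\end{tabular}
\end{center}
The last two columns are topological invariants, so only lines 2 and 3 remain to be separated.

In line 3, the class $V_5\in W$ has square $RV_5\neq0$. It is dual to $\{z_5=z_6\}$, a copy of $\bbr P^2$ in $X^0$. So multiplication by $V_5$ on $H^1(X^0)$ has rank at most $1$.

In line 2, the only pair in $\Delta$ is $\{1,2\}$. The space $W$ is spanned by $y_1=R+V_1+V_2$ and $y_2=R+V_3+V_4+V_5$. As $y_2\in U$, one has $y_2^2=0$. Multiplication by $y_1$ sends $V_1$ and $V_3$ to $V_1V_2$ and $RV_3$. Multiplication by $y_1+y_2$ sends them to $V_1V_2+RV_1$ and $RV_3$. Both maps have rank at least $2$. So no class of $W$ behaves as $V_5$ does in line 3.\cqfd
\end{ccote}

For $\N_3$, the integral Euler class need not be preserved, so we cannot lift $h$. The following standard fact takes the place of the lift.

\begin{Lemma}\label{circle}
Let $P$ and $P'$ be principal circle bundles over a manifold $Y$, with the same Euler class mod $2$. There are $H^*(Y)$-linear isomorphisms $H^*(P)\cong H^*(P')$ and $H^*_c(P)\cong H^*_c(P')$ which commute with the maps $H^*_c\to H^*$ and preserve the unit of $H^0$.
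\end{Lemma}

\preu Choose a singular cocycle $r$ representing the common Euler class, and denote the coboundary by $\partial$. On the disc bundle of $P$, a Thom cocycle differs from the pull-back of $r$ by a coboundary $\partial u$. Thus $\partial u=\pi^*r$ on $P$. For $Y'\subset Y$, give $C^*(Y,Y')\oplus C^{*-1}(Y,Y')$ the differential $(\phi,\psi)\mapsto(\partial\phi+\psi\smile r,\partial\psi)$. Then
$$(\phi,\psi)\mapsto\pi^*\phi+\pi^*\psi\smile u$$
is a chain map to $C^*(P,\pi^{-1}Y')$. It is left $C^*(Y)$-linear and natural in $Y'$. By the Thom isomorphism and the five lemma, it induces an isomorphism in cohomology. Its source depends only on $r$. Take $Y'$ empty, and then pass to the limit over the complements of compact sets.\cqfd

The next lemma is the analogue for $d=3$ of \cite[Theorem 6]{FHS}. It is proved by the Morse-theoretic method of \cite{FS,FF}.

\begin{Lemma}\label{chaincoh}
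Let $v_j\in H^2(C_3(a))$ be the pull-back of the generator of $H^2(S^2)$ by $u\mapsto u_j$. The algebra generated by $v_1,\dots,v_{m-1}$ is $\Lambda[\bD]$.
\end{Lemma}

\preu Let $\Pi=(S^2)^{m-1}$ and $f(u)=\sum_{i=1}^ma_iu_i$, so that $C=f^{-1}(0)$. The kernel of $H^*(\Pi)\to H^*(C)$ is Poincar\'e dual to the image of $H_*(\Pi-C)$. The function $-|f|^2:\Pi-C\to(-\infty,0)$ is proper and bounded below. At a critical point, every $u_i$ equals $\pm f/|f|$. So there is one critical point for each long subset $I$, the sign being $+$ exactly on $I$.

In terms of transverse displacements $\xi_i\in\bbr^2$, taken modulo a common rotation, the quadratic part of $|f|^2$ at this point is
$$\Big|\sum a_i\xi_i\Big|^2-|f|\Big(\sum_{i\in I}a_i|\xi_i|^2-\sum_{i\notin I}a_i|\xi_i|^2\Big).$$
It is positive definite where $\xi_i=0$ for $i\in I$. It is negative definite where $\xi_i=0$ for $i\notin I$ and $\sum a_i\xi_i=0$. So the critical point of $-|f|^2$ is non-degenerate, of index $2(m-|I|)$.

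Let $\Pi_I\subset\Pi$ be the submanifold where the $u_i$ with $i\in I$ are equal. It is closed, has dimension $2(m-|I|)$ and misses $C$. On it, $-|f|^2$ attains its maximum only at the critical point, and non-degenerately. Hence the classes $[\Pi_I]$ form a basis of $H_*(\Pi-C)$.

The dual of $[\Pi_I]$ is $v_{I-\{m\}}$ if $m\in I$, and $\sum_{i\in I}v_{I-\{i\}}$ otherwise. In the second case, no $I-\{i\}$ lies in $\bD$, because $a$ is ordered. So the kernel is spanned by the $v_J$ with $J\notin\bD$.\cqfd

\begin{ccote} Proof of Proposition \ref{low} for $\N_3$.\ \rm
Here $A$ is the subalgebra generated by $H^2(X^0)$, and $h^*R=R$. By Lemmas \ref{ringA}.3 and \ref{shifted}, the vectors $a$ and $b$ have the same complex $\Delta$.

The complement of $C^0$ in $C$ is finite, so $H^k_c(C^0)=H^k(C)$ for $k\geq2$. The links in $C$ are $2$-connected, so $H^2_c(C^0)\to H^2(C^0)$ is bijective. For $x\in H^2(X^0)$, let $\hat x\in H^2_c(C^0)$ be the class mapping to $\pi^*x$. One has $\hat R=0$. One also has $\hat V_j=v_j$, because $u_m$ is a regular value of $u_j:C^0\to S^2$. By Lemma \ref{chaincoh}, the map $x\mapsto\hat x$ extends to a homomorphism
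$$\operatorname{Sym}^*H^2(X^0)\to H^*(C)$$
with image $\Lambda[\bD]$. It sends $x_1\cdots x_k$ to $(x_1\cdots x_{k-1})\cdot\hat x_k$, computed in the $H^*(X^0)$-module $H^*_c(C^0)$. Apply Lemma \ref{circle} to $C^0$ and to the pull-back by $h$ of the corresponding bundle for $b$. It shows that $h^*$ preserves the kernel of this homomorphism. So $a$ and $b$ have isomorphic rings $\Lambda[\bD]$, and the same complex $\bD$ by Lemma \ref{shifted}.\cqfd
\end{ccote}

\section{Proofs of Theorems A and B}\label{PthAB}

\noindent{\sc Proof of Theorem B: }
If $a^\flat\sim b^\flat$, the spaces are homeomorphic by Lemma \ref{flat} and \cite[Theorem A]{HR}. Conversely, let $a$ and $b$ be proper, and let $X(a)$ and $X(b)$ be homeomorphic. Unless $X=\N_3$, repeated use of Lemma \ref{sing} shows that the homeomorphism sends $\bN_2(a)$ onto $\bN_2(b)$. We may thus assume that $X$ is $\N_3$ or $\bN_2$. By Lemma \ref{flat}, the spaces $X(a^\flat)$ and $X(b^\flat)$ are homeomorphic, and Proposition \ref{low} applies.\cqfd

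For Theorem A, we show that the smooth structure detects the collinear and the planar polygons. Let $X$ be $\N_d$ with $d\geq3$, or $\bN_d$ with $d\geq2$. For $x\in X(a)$, consider the smooth curves in the ambient Euclidean space which lie in $X(a)$ and pass through $x$. Let $\tau(x)$ be the dimension of the span of their velocities at $x$. This number is preserved by diffeomorphisms.

\begin{Lemma}\label{velocity}
Let $x$ have rank $k$. If $k=1$, then $\tau(x)=0$. If $k\geq2$, then $\tau(x)\geq D(k)$, with equality if $X=\bN_d$ or if $k\leq d-2$.
\end{Lemma}

\preu Represent $x$ by a $k\times m$ matrix $\rho$. Let $G(s)$ be the Gram matrix along a smooth curve with $G(0)=\rho^T\rho$. Since $G(s)$ is positive semi-definite, the form $G'(0)$ vanishes on $\ker G(0)$. Hence
$$G'(0)=\rho^Tv+v^T\rho$$
for some $k\times m$ matrix $v$. The row sums of $G(s)$ are zero and its diagonal is constant. Therefore $\sum v_i=0$ and $\langle\rho_i,v_i\rangle=0$.

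If $k=1$, this gives $v=0$. If $k\geq2$, it says that $v$ is tangent to the manifold of non-collinear polygons of type $a$ in $\bbr^k$, and every such $v$ comes from a curve. The kernel of $v\mapsto\rho^Tv+v^T\rho$ consists of the infinitesimal rotations. So the possible $G'(0)$ form a space of dimension $D(k)$.

It remains to consider the determinants when $k\leq d-2$. On $\ker G(0)$, the form $G(s)$ is $O(s^2)$. So all but $k$ eigenvalues of $G(s)$ are $O(s^2)$, and its $d\times d$ minors are $O(s^4)$. The squares of the determinants are among these minors. Hence the determinants have zero derivative at $s=0$.\cqfd

\noindent{\sc Proof of Theorem A: }
One direction is \cite[Theorem A and Remark 3.3]{HR}. For $\N_2$, the other follows from Theorem C. In the remaining cases, let $X(a)\to X(b)$ be a diffeomorphism, with $a$ and $b$ proper. Unless $X=\N_3$, Lemma \ref{velocity} shows that
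$$\bN_2(a)=\{x\in X(a)\mid\tau(x)\leq m-3\}.$$
We thus obtain a homeomorphism between the spaces $\N_3$, or between the spaces $\bN_2$, of $a$ and $b$. By Theorem B, $a^\flat\sim b^\flat$.

The collinear points are those with $\tau=0$, so $a$ and $b$ have equally many. Their number for $a$ is their number for $a^\flat$ plus the number of median pairs of $a$. Hence $a$ and $b$ have the same number of median pairs, and Lemma \ref{count} gives $a\sim b$.\cqfd

\section{Homotopy types}\label{Shomot}

\noindent{\sc Proof of Proposition D: }
Let $3\leq p\leq\min(d-1,m-3)$, for instance $p=3$. Choose an ordered vector $a$ with distinct coordinates, whose only median subsets are a set $I$ with $p$ elements and its complement. Varying $a_m$ slightly gives ordered generic vectors $a'$ and $a''$ for which $I$ is respectively long and short. These three vectors are reduced and lie in different strata, so no two of them are equivalent under $\sim$.

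By \eqref{morse}, an invariant gradient flow of $g$ gives an equivariant map $C_d(a')\to C_d(a)$. It collapses an invariant submanifold, equivariantly diffeomorphic to the unit sphere of $(\bbr^{d-1})^{p-1}$, and it is bijective elsewhere. Since $p-1\leq d-2$, the quotient of this sphere by $SO(d-1)$ is the convex set of positive semi-definite matrices of size $p-1$ and trace $1$. Its inclusion in $\N_d(a')$ is a cofibration, by the existence of an invariant tubular neighbourhood. Therefore $\N_d(a')\to\N_d(a)$ is a homotopy equivalence.

If $m\leq2d-2$, take $p=\lfloor m/2\rfloor$. Then $m-p\leq d-1$, and the same argument applies to the complement of $I$. So $\N_d(a'')$ is homotopy equivalent to $\N_d(a)$, and hence to $\N_d(a')$.\cqfd

Our methods leave two questions on homotopy types open.

\begin{Problem}\rm
The proof of Proposition \ref{low} uses the complement of the singular points. For non-generic $a$, does the homotopy type of $\N_3(a)$, or of $\bN_2(a)$, already determine $a^\flat$ up to $\sim$?
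\end{Problem}

\begin{Problem}\rm
For $d\geq4$ and $m\geq2d-1$, are there generic vectors $a\not\sim b$ such that $\N^m_d(a)$ and $\N^m_d(b)$ are homotopy equivalent?
\end{Problem}

\end{document}
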